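\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\newsubsection}[1]%
{\par\vspace{\baselineskip}
\noindent\refstepcounter{subsection}\textbf{\thesubsection\ \ #1}}
\newcommand{\ts}{\par\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\qed}{{\unskip\nobreak\hfill\hbox{ $\Box$}\par}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\gog}{{\mathfrak g}}
\newcommand{\bo}{\bar{\omega}}

\begin{document}

\title{Real multiplication on K3 type Hodge structures\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Hodge group of a K3 type Hodge structure with a totally real field of
endomorphisms is the special orthogonal group over that field.
We prove this with one orthogonal projection and one commutator.
We also give short proofs of van Geemen's results on the existence of such
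Hodge structures and K3 surfaces, and on their Kuga Satake varieties.
\end{abstract}

\

\noindent
Van Geemen's paper \cite{vG} is built around one theorem
(\cite{vG}, Theorem 2.8), which goes back to Zarhin: if the endomorphism algebra
of a K3 type Hodge structure $V$ is a totally real field $F$, then the Hodge group
of $V$ is $SO(V,\Phi)$, where $\Phi$ is the $F$-bilinear form whose trace is the
polarization. The hard part is to see that the Hodge group is not smaller, and for
this \cite{vG} refers to \cite{Z1}. That proof goes through the representation
theory of semisimple Lie algebras. Zarhin later gave a second one \cite{Z2},
based on a theorem of Kostant. The accounts in \cite{Sch} and
\cite{Ve}, section 4, also quote the result from Zarhin.

We give a complete proof in section \ref{hodge group}. The Lie algebra of the Hodge
group, applied to a period, generates a subspace $W$. The orthogonal projection on
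$W$ lies in $F\otimes\CC$, so $W$ contains a whole eigenspace of $F$. This exhibits
explicit elements of the Lie algebra, and their commutators supply the rest.
The argument uses no root systems or classification results, and not even the
reductivity of the Hodge group. It shows at the same time that $\dim_FV\geq 3$.
The description of $W$ is the familiar one of a module generated by a highest weight
vector (cf.\ \cite{FH}, 14.1). The preliminaries in section \ref{prelim} are standard
(cf.\ \cite{Z1}, \cite{vG}), as is the use of $Aut(\CC)$ (cf.\ \cite{Ve}, 2.3).

In the last two sections we recover the main results which are due to van Geemen
himself: the existence of Hodge structures and of K3 surfaces with given real
multiplication (\cite{vG}, 3.2 and 3.3), and the relation between the Kuga Satake
construction and the corestriction (\cite{vG}, 6.3). The constructions there are
his, and we only shorten the verifications. None of the statements in this note is new.

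\section{Hodge structures, eigenspaces and trace forms}\label{prelim}

\newsubsection{Hodge structures.}\label{hs}
Let $(V,h,\psi)$ be a polarized rational Hodge structure of weight two with
$V^{2,0}=\CC\omega$ of dimension one. We use the signs of \cite{vG}, and we write
$\psi$ also for its $\CC$-bilinear extension. After rescaling $\omega$ we have
$$
V_\CC=\CC\omega\oplus V^{1,1}\oplus\CC\bo,\qquad
\psi(\omega,\omega)=0,\qquad \psi(\omega,\bo)=-1.
$$
Here $V^{1,1}$ is the perpendicular of $\omega$ and $\bo$, and $\psi(v,\bar{v})>0$
for non-zero $v\in V^{1,1}$. Let $H$ be the endomorphism of $V_\CC$ which is
$1,0,-1$ on these three summands. It is skew for $\psi$, and
$h(e^{it})=\exp(2itH)$.

The hermitian form $\psi(v,\bar{w})$ is definite on each summand, and the summands
are perpendicular for it. An $H$-stable subspace is the sum of its intersections
with the summands. Thus, with $\perp$ referring to the hermitian form,
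\begin{equation}\label{split}
V_\CC=W\oplus W^\perp\qquad\mbox{for every $H$-stable subspace }W\subset V_\CC.
\end{equation}

The algebra $End_{Hod}(V)$ consists of the elements of $End_\QQ(V)$ which commute
with $H$. The Hodge group $Hdg(V)$ is the smallest algebraic subgroup of $GL(V)$,
defined over $\QQ$, whose real points contain $h(U(1))$. One says that $V$ is of
K3 type if it is a simple Hodge structure.

\newsubsection{Eigenspaces.}\label{eigen}
Let $F$ be a totally real field of degree $n$, let $S$ be the set of its embeddings
into $\RR$ and let $V$ be an $F$-vector space of dimension $m$. As
$F_\CC:=F\otimes_\QQ\CC\cong\CC^S$, we have
$$
V_\CC=\oplus_{\sigma\in S}V_\sigma,\qquad
V_\sigma:=\{v\in V_\CC:\;av=\sigma(a)v\quad\forall a\in F\},
$$
and $F_\CC$ is the algebra of endomorphisms which act by a scalar on each $V_\sigma$.
We write $v_\sigma$ for the components of $v\in V$. The map $v\mapsto v_\sigma$
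identifies $V\otimes_{F,\sigma}\CC$ with $V_\sigma$.

The group $Aut(\CC)$ has fixed field $\QQ$ and is transitive on $S$. It acts on
$V_\CC=V\otimes_\QQ\CC$ through the second factor, and
$$
\tau(V_\sigma)=V_{\tau\sigma},\qquad \tau(v_\sigma)=v_{\tau\sigma}
\qquad(\tau\in Aut(\CC),\;v\in V).
$$
In particular, each $V_\sigma$ is stable under complex conjugation.

\newsubsection{Trace forms.}\label{trace}
Let $\psi$ be a non-degenerate symmetric $\QQ$-bilinear form on $V$ for which the
elements of $F$ are self adjoint. Then the $V_\sigma$ are mutually perpendicular.
The rule $tr_{F/\QQ}(a\Phi(v,w))=\psi(av,w)$, for all $a\in F$, defines a symmetric
$F$-bilinear form $\Phi:V\times V\rightarrow F$, and we write $\psi=tr(\Phi)$.
Written out, the rule says that
$\sum\sigma(a)\sigma(\Phi(v,w))=\sum\sigma(a)\psi(v_\sigma,w_\sigma)$.
The $\sigma$ are linearly independent, so
\begin{equation}\label{comp}
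\psi(v_\sigma,w_\sigma)=\sigma(\Phi(v,w))\qquad(v,w\in V).
\end{equation}
Let $SO(V,\Phi)$ be the special orthogonal group of $\Phi$, regarded as an algebraic
group over $\QQ$ by restriction of scalars. By (\ref{comp}),
\begin{equation}\label{prod}
SO(V,\Phi)(\RR)=\prod_{\sigma\in S}SO(V_\sigma\cap V_\RR,\psi),\qquad
SO(V,\Phi)(\CC)=\prod_{\sigma\in S}SO(V_\sigma,\psi),
\end{equation}
where each factor acts on its own summand.

\newsubsection{Real multiplication.}\label{rm}
Suppose that $(V,h,\psi)$ is of K3 type and that $F=End_{Hod}(V)$ is a totally real
field. As $F$ preserves the line $\CC\omega$, there is an $\epsilon\in S$ with
$\omega\in V_\epsilon$, and then also $\bo\in V_\epsilon$. The adjoint $a'$ of
$a\in F$ commutes with $H$, so $a'\in F$. From
$\psi(a\omega,\bo)=\psi(\omega,a'\bo)$ we get $\epsilon(a)=\epsilon(a')$, that is,
$a=a'$. Thus \ref{trace} applies and $\psi=tr(\Phi)$. Moreover
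$$
V_\epsilon=\CC\omega\oplus U\oplus\CC\bo\quad\mbox{with}\quad
U:=V_\epsilon\cap V^{1,1},\qquad
V_\sigma\subset V^{1,1}\quad(\sigma\neq\epsilon).
$$

\section{The Hodge group}\label{hodge group}

\newsubsection{The orthogonal Lie algebra.}\label{wedge}
We identify $\wedge^2V_\CC$ with $so(V_\CC,\psi)$ by
$$
(x\wedge y)(v)=\psi(y,v)x-\psi(x,v)y,\qquad\mbox{so}\quad
[X,x\wedge y]=Xx\wedge y+x\wedge Xy
$$
for $X\in so(V_\CC,\psi)$. Then $H=\bo\wedge\omega$, and $\wedge^2V_\CC$ is the sum of
$$
\omega\wedge V^{1,1},\qquad \CC H\oplus\wedge^2V^{1,1},\qquad \bo\wedge V^{1,1},
$$
on which $ad(H)$ has the eigenvalues $1,0,-1$ respectively.
The first two of these spaces map $\omega$ into $\CC\omega$.
For $u,v\in V^{1,1}$ one has
\begin{equation}\label{bracket}
(\bo\wedge v)(\omega)=v,\qquad\qquad
[\omega\wedge u,\,\bo\wedge v]=u\wedge v+\psi(u,v)H.
\end{equation}

\newsubsection{Theorem.}\label{main}
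(\cite{Z1}, Theorem 2.2.1; \cite{vG}, Theorem 2.8 and Lemma 3.2.)
Suppose that $(V,h,\psi)$ is of K3 type and that $F=End_{Hod}(V)$ is a totally real
field of degree $n$. Then $m:=\dim_FV$ is at least three and
$$
Hdg(V)=SO(V,\Phi).
$$
The real points of this group are $SO(2,m-2)\times SO(m,\RR)^{n-1}$ and its complex
points are $SO(m,\CC)^n$. They act on $V_\RR$ and $V_\CC$ by the direct sum of the
standard representations of the factors.

\ts
The form $\psi$ has signature $((m-2)+,2-)$ on $V_\epsilon\cap V_\RR$, and it is
positive definite on the other $V_\sigma\cap V_\RR$. So (\ref{prod}) gives the
description of the real and complex points of $SO(V,\Phi)$. It also shows that
$SO(V,\Phi)$ is connected and contains $h(U(1))$, hence it contains $Hdg(V)$.

Let $\gog\subset End_\QQ(V)$ be the Lie algebra of $Hdg(V)$, so $H\in\gog_\CC$.
We have to show that $\gog_\CC$ contains each $\wedge^2V_\sigma$. As $\gog_\CC$ is
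stable under $Aut(\CC)$, it is enough to do so for $\sigma=\epsilon$. Put
$$
B:=\{v\in V^{1,1}:\;\bo\wedge v\in\gog_\CC\},\qquad \gog_-:=\bo\wedge B,\qquad
W:=\sum_{k\geq0}\gog_-^k\,\omega .
$$
We have $\gog_-\omega=B$, $\gog_-^2\omega\subset\CC\bo$ and $\gog_-^3\omega=0$,
so $W\cap V^{1,1}=B$.

\medskip\noindent
{\it The subspace $W$ is stable under $\gog_\CC$.}
Let $X\in\gog_\CC$. Its components in the eigenspaces of $ad(H)$ lie in $\gog_\CC$,
so $X\omega\in\CC\omega+\gog_-\omega\subset W$ by \ref{wedge}. If $w\in W$ satisfies
$Xw\in W$ for all $X\in\gog_\CC$, then so does $Yw$ for $Y\in\gog_-$, because
$XYw=YXw+[X,Y]w$. The claim follows by induction on $k$.

\medskip\noindent
{\it The subspace $W$ contains $V_\epsilon$.}
The elements of $\gog$ are real and skew for $\psi$, so they are skew hermitian and
preserve $W^\perp$ as well as $W$. Hence the projection $p$ onto $W$ given by
(\ref{split}) commutes with $\gog$. Commuting with $\gog$ is a linear condition with
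rational coefficients, so $p$ is a $\CC$-linear combination of elements of
$End_\QQ(V)$ which commute with $\gog$. These commute with $H$ and thus lie in $F$.
Therefore $p$ acts by a scalar on $V_\epsilon$, and this scalar is $1$ because
$p\omega=\omega$.

\medskip
It follows that $U\subset W\cap V^{1,1}=B$. So $\gog_\CC$ contains $\bo\wedge U$, and
also its complex conjugate $\omega\wedge U$. It contains $H$, so by (\ref{bracket}) it
contains $\wedge^2U$. Together these span $\wedge^2V_\epsilon$, and thus
$Hdg(V)=SO(V,\Phi)$.

Finally, $\bo\in W$ forces $B\neq0$. As $\gog$ commutes with $F$, the space
$B=\gog_-\omega$ lies in $V_\epsilon$. Hence $U\neq0$ and $m\geq3$.
\qed

\section{Hodge structures and K3 surfaces with a given real multiplication}
\label{existence}

\newsubsection{}
We use the period domain of \cite{vG}, 3.2. There, the periods which give a
non-simple Hodge structure are discarded first. Next, with Zarhin's description of the
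endomorphism algebra, those which give a larger field are discarded. One step is
enough if the endomorphisms are dealt with first.

\newsubsection{Proposition.}\label{exist hs}
(\cite{vG}, Lemma 3.2.)
Let $F$ be a totally real field. A K3 type Hodge structure $V$ with
$End_{Hod}(V)=F$ and $\dim_FV=m$ exists if and only if $m\geq3$.

\ts
The condition is necessary by Theorem \ref{main}. Let $m\geq3$ and fix
$\epsilon\in S$. Since $F$ is dense in $F\otimes\RR\cong\RR^S$, some $c\in F$ is
negative under $\epsilon$ and positive under all other embeddings. On $V=F^m$ take
$$
\psi=tr(\Phi),\qquad \Phi(x,y)=c(x_1y_1+x_2y_2)+x_3y_3+\ldots+x_my_m.
$$
By (\ref{comp}), $\psi$ has signature $((m-2)+,2-)$ on $V_\epsilon\cap V_\RR$ and is
positive definite on the other eigenspaces in $V_\RR$. Thus
$$
{\mathcal D}:=\{[\omega]\in\PP(V_\epsilon):\;\psi(\omega,\omega)=0,\quad
\psi(\omega,\bo)<0\}
$$
is non-empty, and each of its points defines a Hodge structure on $V$ which is
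polarized by $\psi$. As $H\in\wedge^2V_\epsilon$ commutes with $F$, we have
$F\subset End_{Hod}(V)$. The set ${\mathcal D}$ is open in a smooth quadric of
dimension $m-2\geq1$. Such a quadric is irreducible and lies in no hyperplane, so a
proper linear subspace meets ${\mathcal D}$ in a closed, nowhere dense, set.

If $b\in End_\QQ(V)$ acts by a scalar on $V_\epsilon$, then, applying $Aut(\CC)$, it
acts by a scalar on each $V_\sigma$, so $b\in F_\CC\cap End_\QQ(V)=F$. Hence the
eigenspaces of the $b\in End_\QQ(V)$ with $b\notin F$ cut out countably many proper
subspaces of $V_\epsilon$. By Baire's theorem, these do not cover ${\mathcal D}$.
For $[\omega]\in{\mathcal D}$ outside their union we get $End_{Hod}(V)=F$.
Such a Hodge structure is simple, because the orthogonal projection onto a Hodge
substructure is an idempotent in the field $F$.
\qed

\newsubsection{K3 surfaces.}\label{k3 facts}
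Let $\Lambda$ be the K3 lattice, of signature $(3+,19-)$. We need the following
classical facts. By the surjectivity of the period map and the local Torelli theorem
(\cite{BPV}, Chapter VIII), each point of
$$
\Omega:=\{[\omega]\in\PP(\Lambda_\CC):\;\omega\cdot\omega=0,\quad\omega\cdot\bo>0\}
$$
has a neighbourhood which carries a family of marked K3 surfaces whose period map is
the inclusion. A K3 surface with a rational $(1,1)$-class of positive square is
projective (\cite{BPV}, Chapter IV). By Meyer's theorem (\cite{Se}, IV.3.2), a
non-degenerate indefinite quadratic form over $\QQ$ of rank at least four represents
every non-zero rational number.

The last fact replaces Nikulin's embedding theorem, which is used in \cite{vG},
Proposition 3.3, to prove the next result for $m[F:\QQ]\leq10$. To embed over $\QQ$
is also the method of Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS}, who reach
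the optimal bound $21$ with finer arithmetic.

\newsubsection{Proposition.}\label{exist k3}
Let $F$ be a totally real field and let $m\geq3$ satisfy $m[F:\QQ]\leq19$. There is an
$(m-2)$-dimensional family of projective K3 surfaces whose very general member $X$ has
a transcendental lattice $T_X$ with $End_{Hod}(T_{X,\QQ})=F$ and $\dim_FT_{X,\QQ}=m$.

\ts
Take $V$, $\psi$ and ${\mathcal D}$ from the proof of Proposition \ref{exist hs}.
The form $-\psi$ has signature $(2+,(d-2)-)$, with $d=m[F:\QQ]\leq19$.
We embed $(V,-\psi)$ into $\Lambda_\QQ$, one vector of an orthogonal basis at a time.
Before each step, the perpendicular of the vectors already embedded is indefinite of
rank at least four, so it contains a vector with the required square.

Now ${\mathcal D}\subset\Omega$, and \ref{k3 facts} gives a family with injective
period map over a non-empty open subset of ${\mathcal D}$. On each member $X$, the space
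$V^\perp\subset\Lambda_\QQ$ consists of $(1,1)$-classes and contains one of positive
square. So $X$ is projective and $T_{X,\QQ}\subset V$. For very general $X$, the Hodge
structure $V$ is simple with endomorphism algebra $F$, and then $T_{X,\QQ}=V$.
\qed

\section{The Kuga Satake construction and the corestriction}\label{ks}

\newsubsection{The Kuga Satake Hodge structure.}
Let $(V,h,\psi)$ be as in \ref{rm}. We write $C^+(\psi)$ for its even Clifford
algebra, with the convention $v^2=\psi(v,v)$. Let $\sqrt{2}\,\omega=f_1+if_2$ with
$f_1,f_2$ real, and let $J=f_1f_2$, so $J^2=-1$. The Kuga Satake Hodge structure
is the weight one Hodge structure on $C^+(\psi)$ in which $a+bi\in U(1)$ acts as left
multiplication by $a+bJ$. These elements $a+bJ$ form a circle $K$ in
$Spin(V_\epsilon)$. The double cover $\rho:Spin(\psi)\rightarrow SO(V,\psi)$ maps $K$
onto the group $h(U(1))$ of rotations of the plane $\langle f_1,f_2\rangle$.

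\newsubsection{The corestriction.}
For a finite dimensional $F$-algebra $R$, let $R_\sigma=R\otimes_{F,\sigma}\CC$.
Each $\tau\in Aut(\CC)$ gives maps $R_\sigma\rightarrow R_{\tau\sigma}$,
$r\otimes t\mapsto r\otimes\tau(t)$, and thus acts on the tensor product over $\CC$
of the $R_\sigma$. The corestriction is the $\QQ$-form of this tensor product given by
$$
cores_{F/\QQ}(R):=\bigl(\otimes_{\sigma\in S}R_\sigma\bigr)^{Aut(\CC)}.
$$
This is the definition of \cite{vG}, 6.2, with scalars extended from the Galois closure
of $F$ to $\CC$, which does not change the invariants.
The map $(u_\sigma)\mapsto\otimes u_\sigma$ commutes with $Aut(\CC)$, so it defines a
homomorphism $N:R^*\rightarrow cores_{F/\QQ}(R)^*$ of algebraic groups over $\QQ$.

\newsubsection{Proposition.}\label{cores}
(\cite{vG}, Proposition 6.3; \cite{Sch}, section 3.)
Let $R=C^+_F(\Phi)$ be the even Clifford algebra of $\Phi$ over $F$.
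There is an injective homomorphism of $\QQ$-algebras
$$
cores_{F/\QQ}(R)\,\hookrightarrow\,C^+(\psi).
$$
The Hodge group of $C^+(\psi)$ is the subgroup $G:=N(Spin(\Phi))$ of
$cores_{F/\QQ}(R)^*$, acting by left multiplication. In particular, the injection is
a map of representations of the Hodge group.

\ts
By (\ref{comp}), the rule $vw\otimes t\mapsto tv_\sigma w_\sigma$, for $v,w\in V$,
identifies $R_\sigma$ with the subalgebra $C^+(V_\sigma)$ of $C^+(\psi)_\CC$.
These subalgebras commute with each other, as they are even and the $V_\sigma$ are
perpendicular. So multiplication, in any order, gives a homomorphism
$\otimes R_\sigma\rightarrow C^+(\psi)_\CC$. It is injective: if we choose an
orthogonal basis of each $V_\sigma$, it sends distinct products of basis monomials to
distinct basis monomials. It commutes with $Aut(\CC)$ because
$\tau(v_\sigma)=v_{\tau\sigma}$. Taking invariants gives the injection.

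The group $G$ is connected and defined over $\QQ$, and $G(\CC)$ is the product, in
$C^+(\psi)_\CC$, of the groups $Spin(V_\sigma)$. So $G$ contains $K$, and therefore
$Hdg(C^+(\psi))\subset G$. On the other hand, $\rho(Hdg(C^+(\psi)))$ is defined over
$\QQ$ and contains $h(U(1))$. By Theorem \ref{main} it contains $SO(V,\Phi)$, which has
the same dimension as $G$. Hence $Hdg(C^+(\psi))=G$.
\qed

\newsubsection{Remark.}
In \cite{vG}, the inclusion of the Hodge group in $cores_{F/\QQ}(R)^*$ is derived from
Zarhin's theorem. Above it needs only the definition of the Hodge group.
The Hodge group is also written there as a subgroup of $CSpin_F(\Phi)$.
This should be read through the map $N$, as is done in \cite{Sch}, since for $n>1$ the
restriction of $N$ to $Spin(\Phi)$ has a non-trivial finite kernel. It consists of the
elements of $\{\pm1\}^S$ with product $1$.

\end{document}
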